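\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\bpf}{\noindent{\sc Proof.~}}
\newcommand{\epf}{\hfill$\square$}
\newcommand{\one}{\mathbf 1}
\newcommand{\head}[1]{\bigskip\begin{center}{\Large\bf #1}\end{center}}

\title{Short Proofs of the Comparability Bounds for Bruhat Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Hammett and Pittel proved that two random permutations of $[n]$ are
comparable in the Bruhat order with probability between $c_1(0.708)^n$ and
$c_2/n^2$. We give short, elementary proofs of both bounds. The upper bound
comes from Harris's inequality and one exponential moment, and the argument
yields the sharp estimate $\exp(-c\log^2 n)$ of Christo and Michelen without
Gaussian approximation. The lower bound, in a subexponential form, comes from
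the pigeonhole principle. Short proofs of the companion bounds for the weak
order are included.
\end{abstract}

\head{Introduction}

Write a permutation $\omega\in S_n$ of $[n]=\{1,\dots,n\}$ as the word
$\omega(1)\cdots\omega(n)$. In the \emph{Bruhat order}, $\pi\le\sigma$ means
that $\sigma$ can be turned into $\pi$ by repeatedly exchanging a letter with a
smaller letter to its right. We use this order only through the classical
$(0,1)$-matrix criterion (see Bj\"orner and Brenti \cite[Theorem 2.1.5]{BB}).
Setting
\[
r_\omega(a,b):=|\{i\le a:\ \omega(i)\le b\}|,\qquad 0\le a,b\le n,
\]
it reads
\begin{equation}\label{crit}
\pi\le\sigma\iff r_\pi(a,b)\ge r_\sigma(a,b)\ \text{ for all }a,b.
\end{equation}

Let $P_n:=P(\pi\le\sigma)$ for independent, uniformly random
$\pi,\sigma\in S_n$. The main theorem of Hammett and Pittel \cite{HP} is the
first assertion below.

\begin{Thm}\label{strong}
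There are absolute constants $c_1,c_2>0$ such that, for all $n\ge1$,
\[
c_1(0.708)^n\le P_n\le c_2/n^2.
\]
In fact, for an absolute constant $c>0$ and all sufficiently large $n$,
\begin{equation}\label{more}
n^{-5\lceil n^{2/3}\rceil}\le P_n\le\exp(-c\log^2n).
\end{equation}
\end{Thm}

\noindent As $0<P_n\le1$ for every $n$, it suffices to prove (\ref{more}).

In \cite{HP} the upper bound rests on an exact ballot enumeration in the four
corners of the permutation matrices, followed by hypergeometric tail and moment
estimates. The lower bound there needs a deletion lemma, a continuous limit and
a computer enumeration. Boretsky, Cornejo, Hodges, Horn, Lesnevich and
McAllister \cite{BC} raised the lower bound to
$\exp(-O(\sqrt n\log^{3/2}n))$ by applying concentration inequalities to two
structured families of permutations. Christo and Michelen \cite{CM} found the
true order, $P_n=\exp(-\Theta(\log^2n))$. For the upper bound they use a local
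comparison with Bernoulli matrices, Rio's strong approximation theorem and a
Gaussian inequality of Li and Shao. For the lower bound they use a correlation
inequality on $S_n$, Freedman's inequality and chaining.

So the estimates (\ref{more}) are known, and our contribution is their proof.
For the upper bound, we note that the first $\sqrt n$ letters may be taken
independent at the cost of a factor $4$. Conditioning the differences
$r_\pi-r_\sigma$ to be nonnegative then raises their means by a fixed fraction
of a standard deviation. For a sum of about $\log^2n$ weakly correlated
differences, such a shift is a large deviation. For the lower bound, we show
that two permutations whose counts $r$ agree on a coarse grid become comparable
once a few letters are attached at both ends. No probabilistic estimate is
needed there.

The \emph{weak} Bruhat order $\preceq$ is defined like $\le$, except that the
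exchanged letters must be neighbors. Put $P_n^*:=P(\pi\preceq\sigma)$. We also
prove the second theorem of \cite{HP}, with $1/3$ in place of its constant
$0.362$.

\begin{Thm}\label{weak}
We have $P^*_{n_1+n_2}\le P^*_{n_1}P^*_{n_2}$ for all $n_1,n_2\ge1$. With
$H(i):=\sum_{j=1}^i1/j$ and an absolute constant $C$,
\[
\prod_{i=1}^n\frac{H(i)}{i}\le P_n^*\le C\,3^{-n}.
\]
Moreover, $\lim\sqrt[n]{P_n^*}$ exists and equals $0$.
\end{Thm}

\noindent Here too more is known: $\log P_n^*\sim-\frac12n\log n$ \cite{BC},
and Elvey Price and Park \cite{EP} have refined this to within $o(n)$.

Several ingredients are borrowed. The geometric grid of test points in the upper
bound of Theorem \ref{strong}, and the geometric series that controls their
correlations, appear in \cite{CM}. So does the idea of gaining room in the lower
bound by prescribing the first and last letters; compare also the families in
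\cite{BC}. Estimating the probability of positivity through the shift of a
linear statistic is familiar from the study of entropic repulsion
(see \cite{BDZ}). Our proof of Theorem \ref{weak} only assembles known ideas.
These are the random orders of Winkler \cite{W} and Brightwell \cite{Br}, whose
connection with the weak order is described in \cite{EP}, and an inequality of
Bj\"orner and Wachs \cite{BW}, applied as in \cite{HP}.

\head{Proof of Theorem \ref{strong}, upper bound.}

We use Harris's inequality \cite{Ha}: if $F$ and $G$ are bounded,
coordinatewise nondecreasing functions of finitely many independent real random
variables, then $E[FG]\ge E[F]E[G]$. (For one variable $W$ with an independent
copy $W'$, expand $E[(F(W)-F(W'))(G(W)-G(W'))]\ge0$. The general case follows by
conditioning and induction.)

\bigskip

STEP 1. \emph{Independent letters.} Let $k=\lfloor\sqrt n\rfloor$, and let
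$X_1,\dots,X_k,Y_1,\dots,Y_k$ be independent and uniform on $[n]$. Define
\[
Z(a,b):=\sum_{i=1}^a\big(\one\{X_i\le b\}-\one\{Y_i\le b\}\big),\qquad
\mathcal A:=\{Z(a,b)\ge0\text{ for all }a\le k,\ b\le n\}.
\]
Let $\mathcal D$ be the event that the $X_i$ are distinct and the $Y_i$ are
distinct. Then $P(\mathcal D)\ge\big(1-\binom k2/n\big)^2\ge1/4$. Given
$\mathcal D$, the two sequences are distributed as the first $k$ letters of
$\pi$ and $\sigma$. Hence, by (\ref{crit}),
\begin{equation}\label{iid}
P_n\le P(\mathcal A\mid\mathcal D)\le4P(\mathcal A).
\end{equation}

\bigskip

STEP 2. \emph{Conditioning on $\mathcal A$ raises the means.} We claim that
\begin{equation}\label{lift}
E[Z(a,b)\mid\mathcal A]\ge\frac14\sqrt{\frac{ab}{n}}
\qquad\text{if } a\le k,\quad b\le n/2,\quad ab\ge n.
\end{equation}
The variable $Z=Z(a,b)$ is a sum of independent symmetric terms with values in
$\{-1,0,1\}$, and its variance is $v=2a(b/n)(1-b/n)\ge ab/n\ge1$. Expanding the
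fourth power gives $E[Z^4]\le v+3v^2\le4v^2$. By H\"older's inequality,
$v^3\le(E|Z|)^2E[Z^4]$, so $E|Z|\ge\sqrt v/2$.

Now $Z^+:=\max(Z,0)$ and $\one_{\mathcal A}$ are both nondecreasing functions of
the independent variables $-X_i$, $Y_i$, and $Z=Z^+$ on $\mathcal A$. Harris's
inequality and the symmetry of $Z$ give
\[
E[Z\mid\mathcal A]=E[Z^+\mid\mathcal A]\ge E[Z^+]=\tfrac12E|Z|\ge\tfrac14\sqrt v,
\]
which proves (\ref{lift}).

\bigskip

STEP 3. \emph{Summing over scales.} Let $I$ and $J$ be the sets of powers of $4$
in $[n^{1/4},n^{1/2}]$ and in $[n^{3/4},n/2]$ respectively, so that
$N:=|I||J|\sim(\log_4n)^2/16$. Put
\[
T:=\sum_{a\in I,\,b\in J}\sqrt{\frac n{ab}}\;Z(a,b).
\]
Since (\ref{lift}) applies to every term, $E[T\mid\mathcal A]\ge N/4$.

Without the conditioning, $T$ is the sum of the independent mean-zero variables
\[
\xi_i:=\sqrt n\,f(i)\big(g(X_i)-g(Y_i)\big),\qquad 1\le i\le k,
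\]
where
\[
f(i):=\sum_{a\in I,\,a\ge i}a^{-1/2},\qquad
g(j):=\sum_{b\in J,\,b\ge j}b^{-1/2}.
\]
Summing geometric series, we get $0\le f\le2n^{-1/8}$ and $0\le g\le2n^{-3/8}$,
so $|\xi_i|\le4$. Also
\[
\sum_{i=1}^kf(i)^2=\sum_{a,a'\in I}\frac{\min(a,a')}{\sqrt{aa'}}
\le|I|\sum_{t\in\mathbb Z}2^{-|t|}=3|I|,
\]
and in the same way $\sum_{j=1}^ng(j)^2\le3|J|$. Therefore
\[
\sum_{i=1}^kE[\xi_i^2]\le2\sum_{i=1}^kf(i)^2\sum_{j=1}^ng(j)^2\le18N.
\]
Let $0<\lambda\le1/4$. Using Jensen's inequality, and then $e^x\le1+x+x^2$ for
$|x|\le1$, we obtain
\[
P(\mathcal A)\,e^{\lambda N/4}
\le P(\mathcal A)\,E[e^{\lambda T}\mid\mathcal A]
\le E[e^{\lambda T}]
\le\prod_{i=1}^k\big(1+\lambda^2E[\xi_i^2]\big)\le e^{18\lambda^2N}.
\]
With $\lambda=1/144$, this and (\ref{iid}) give $P_n\le4e^{-N/1152}$, and the
upper bound in (\ref{more}) follows. \epf

\head{Proof of Theorem \ref{strong}, lower bound.}

Let $m=\lceil n^{2/3}\rceil$, and let $n$ be large enough that $\ell:=n-2m\ge1$.
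Extend $\alpha,\beta\in S_\ell$ to permutations of $[n]$ as follows:
\[
\begin{array}{rccc}
\alpha^-:=&1,\dots,m,&m+\alpha(1),\dots,m+\alpha(\ell),&n-m+1,\dots,n;\\[3pt]
\beta^+:=&n-m+1,\dots,n,&m+\beta(1),\dots,m+\beta(\ell),&1,\dots,m.
\end{array}
\]

\begin{Lem}\label{pad}
If $r_\beta-r_\alpha\le m$ everywhere, then $\alpha^-\le\beta^+$.
\end{Lem}

\bpf We check (\ref{crit}). If $m<a,b<n-m$, then
\[
r_{\alpha^-}(a,b)=m+r_\alpha(a-m,b-m)\ge r_\beta(a-m,b-m)=r_{\beta^+}(a,b).
\]
Otherwise $\alpha^-$ maps $[a]$ onto itself or $[b]$ onto itself. In that case
$r_{\alpha^-}(a,b)=\min(a,b)$, which no permutation can exceed. \epf

\bigskip

Define the \emph{type} of $\alpha\in S_\ell$ to be the table of values
$r_\alpha(a,b)$, where $a$ and $b$ run over the multiples of $m$ in $[\ell]$.
The table has at most $(n/m)^2\le m$ entries, each with at most $n$ possible
values. So there are at most $n^m$ types, and by the Cauchy--Schwarz inequality
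at least $(\ell!)^2/n^m$ ordered pairs $(\alpha,\beta)$ have equal types.

For such a pair, $r_\beta-r_\alpha$ vanishes when $a$ and $b$ are both multiples
of $m$, and also when either of them is $0$ or $\ell$. From any $(a,b)$ we can
reach one of these zeros by moving each coordinate at most $m/2$. Raising a
coordinate by $1$ raises each of $r_\alpha,r_\beta$ by $0$ or $1$, and so changes
their difference by at most $1$. Thus $|r_\beta-r_\alpha|\le m$ everywhere, and
Lemma \ref{pad} applies. Since $(\alpha^-,\beta^+)$ determines $(\alpha,\beta)$,
\[
P_n\ge\left(\frac{\ell!}{n!}\right)^2n^{-m}\ge n^{-4m}\,n^{-m}=n^{-5m}.
\]
Theorem \ref{strong} is proved. \epf

\head{Weak Bruhat Order, preliminaries.}

Let $R(\omega)$ be the set of pairs $(i,j)$ such that $i<j$ and the letter $i$
precedes the letter $j$ in $\omega$. The following criterion is classical.

\begin{Lem}\label{inv}
$\pi\preceq\sigma$ exactly when $R(\sigma)\subseteq R(\pi)$.
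\end{Lem}

\bpf An allowed exchange adds one pair to $R$ and removes none, so the inclusion
is necessary. Suppose it holds and $\pi\ne\sigma$. Then some consecutive letters
$v,u$ of $\sigma$ occur in the opposite order in $\pi$. We must have $v>u$, since
otherwise $(v,u)\in R(\sigma)\setminus R(\pi)$. Exchanging them is therefore
allowed, and adds to $R(\sigma)$ the pair $(u,v)\in R(\pi)$. The inclusion
persists and $R(\sigma)$ grows, so repeating this step leads to $\pi$. \epf

\bigskip

A set of points in $[0,1]^3$ is an \emph{antichain} if none of them is smaller
than another in all three coordinates.

\begin{Lem}\label{cube}
$P_n^*$ is the probability that $n$ independent uniform points of $[0,1]^3$ form
an antichain. In particular, $P^*_{n_1+n_2}\le P^*_{n_1}P^*_{n_2}$.
\end{Lem}

\bpf Label the points $1,\dots,n$ by increasing first coordinate. Let $\sigma$
list the labels by increasing second coordinate, and $\pi$ by decreasing third
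coordinate. These permutations are independent and uniform. A pair $(i,j)$ lies
in $R(\sigma)\setminus R(\pi)$ exactly when point $i$ is smaller than point $j$ in
all coordinates, so Lemma \ref{inv} gives the first claim. For the second, if
the union of two independent samples, of sizes $n_1$ and $n_2$, is an antichain,
then so is each sample. \epf

\head{Proof of Theorem \ref{weak}, upper bound.}

Fix an integer $m\ge1$ and cut the cube into $m^3$ equal cubic cells, indexed by
$[m]^3$. Group the cells into diagonals in the direction $(1,1,1)$. Each diagonal
starts at a cell with some index equal to $1$. So there are at most $3m^2$
diagonals, each with at most $m$ cells.

Almost surely the random points are interior to their cells, and interior points
of different cells on one diagonal are comparable. An antichain of such points
therefore lies in a union of cells with one cell from each diagonal. There are
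at most $m^{3m^2}$ such unions, each of volume at most $3/m$. By Lemma
\ref{cube},
\[
P_n^*\le m^{3m^2}(3/m)^n.
\]
Taking $m=9$ gives $P_n^*\le C\,3^{-n}$. Since $m$ is arbitrary,
$\sqrt[n]{P_n^*}\to0$. \epf

\head{Proof of Theorem \ref{weak}, lower bound.}

For a poset $\mathcal P$ with $n$ elements, let $e(\mathcal P)$ count its linear
extensions, and let $d(x)$ count the elements $y\le x$. The next inequality is
due to Bj\"orner and Wachs \cite[Theorem 6.3]{BW}. The usual induction for the
hook formula for forests proves it.

\begin{Lem}\label{hook}
$e(\mathcal P)\ge n!/D$, where $D:=\prod_{x\in\mathcal P}d(x)$.
\end{Lem}

\bpf The case $n=1$ is clear. A linear extension ends with a maximal element $x$,
and deleting $x$ changes no other value of $d$. By induction,
\[
e(\mathcal P)=\sum_{x\text{ maximal}}e(\mathcal P-x)
\ge\frac{(n-1)!}{D}\sum_{x\text{ maximal}}d(x)\ge\frac{n!}{D},
\]
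because each of the $n$ elements is below or equal to a maximal one. \epf

\bigskip

Take the poset on $[n]$ whose strict order relation is $R(\sigma)$. By Lemma
\ref{inv}, its linear extensions are the permutations $\pi\preceq\sigma$. Here
$d(i)$ is the position of $i$ among the letters $1,\dots,i$ of $\sigma$.
Inserting the letters in increasing order shows that
$\sigma\mapsto(d(1),\dots,d(n))$ is a bijection from $S_n$ onto
$[1]\times\cdots\times[n]$. So for uniform $\sigma$ the $d(i)$ are independent,
with $d(i)$ uniform on $[i]$, and Lemma \ref{hook} gives
\[
P_n^*\ge E\left[\prod_{i=1}^n\frac1{d(i)}\right]=\prod_{i=1}^n\frac{H(i)}i.
\]
Theorem \ref{weak} is proved. \epf

\head{Numerics}

None of the proofs uses machine computation, and we have not optimized the
constants. The bound $4e^{-N/1152}$ drops below $n^{-2}$ only when $\ln n$ is
about $7\cdot10^4$, and $n^{-5\lceil n^{2/3}\rceil}$ overtakes $(0.708)^n$ when
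$n$ is of order $10^7$. The theorems of \cite{HP} leave their constant factors
unspecified and so are recovered in full, but the arguments given there are
better suited to numerical bounds for moderate $n$.

\end{document}
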